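\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{rhp}{Riemann-Hilbert Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\bbm{\begin{bmatrix}}
\def\ebm{\end{bmatrix}}
\def\bigO{\mathcal{O}}
\def\I{\mathbb{I}}
\def\DD{\mathbb{D}}
\def\Gm{\Gamma_{\rm mid}}
\numberwithin{equation}{section}

\title[Uniform asymptotics for multiple-pole solitons]{Uniform far-field asymptotics for multiple-pole solitons of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Solitons of the focusing nonlinear Schr\"odinger equation with one conjugate pair of poles of order $2n$ have known large-$n$ asymptotics in four open regions of the rescaled space-time plane. We prove a single estimate, with error $\bigO(n^{-1/4})$, that holds uniformly across all boundary curves, at the points where the four regions meet, and out to infinite distance and time. With a weight, it extends down to the near-field scale. In the oscillatory region the leading term is the known genus-one formula with one constant multiplied by a Stirling ratio. The exponent $1/4$ is optimal. We also find the leading behavior on the boundary of the algebraic-decay region, in terms of Painlev\'e-II functions and a nonlinear Pearcey function. The main tool is an a priori bound obtained from the maximum principle.
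\end{abstract}

\maketitle

\section{Introduction}

A multiple-pole soliton is a reflectionless solution of the focusing nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0,\quad x,t\in\mathbb R,
\end{equation}
whose spectral poles are not simple. We study the family $\psi^{[2n]}(x,t;{\bf c},\xi)$ of Bilman and Buckingham \cite{BB}. It has poles of order $2n$ at $\xi\in\mathbb C^+$ and $\xi^*$, depends on two nonzero constants ${\bf c}=(c_1,c_2)$, and is defined by Riemann-Hilbert Problem \ref{rhp-Phi} below. Three limits have been analyzed.

\medskip\noindent
{\bf The near-field limit.} For bounded $nx$ and $n^2t$, the function $\psi^{[2n]}/n$ converges to a rogue wave of infinite order \cite{BB}. These limits are studied in \cite{BLM,BM25}.

\medskip\noindent
{\bf The far-field limit.} Put $\chi=x/n$ and $\tau=t/n$. Bilman, Buckingham, and Wang \cite{BBW}, continuing \cite{BB}, divided the $(\chi,\tau)$-plane into four types of region and found the asymptotics at each fixed point off the boundary curves. Bilman and Miller \cite{BM24} refined the formulas in the two bounded regions for $c_1=\pm c_2$ and extended them to non-integer order. They point out that the near-field and far-field results do not overlap.

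\medskip\noindent
{\bf The long-time limit.} For fixed $n$ the solution separates into simple solitons as $t\to\pm\infty$; see Schiebold \cite{Schiebold}.

\medskip
For large $n$, these results do not cover the boundary curves, points that approach them, points that tend to infinity, or the scales between the near and far fields. Theorem \ref{thm-uniform} covers all of these at once.

We take $\xi=i$, which loses nothing because
\begin{equation}\label{galilei}
\psi^{[2n]}(x,t;{\bf c},\alpha+i\beta)=\beta e^{-2i(\alpha x+\alpha^2t)}\psi^{[2n]}(\beta(x+2\alpha t),\beta^2t;{\bf c},i).
\end{equation}
By the reflection symmetries \cite[Proposition 1]{BBW} we may take $\chi,\tau\ge0$. We normalize $|{\bf c}|=1$ and set
\[
\mu:=\frac{c_2}{c_1},\quad \mathcal S:=\bbm c_1&-c_2^*\\c_2&c_1^*\ebm,\quad {\bf T}:=\bbm1&0\\\mu&1\ebm,\quad\sigma_3:=\bbm1&0\\0&-1\ebm.
\]
A star denotes complex conjugation and a dagger the conjugate transpose.

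\subsection{The far-field regions}
The basic phase is
\[
\varphi(\lambda;\chi,\tau):=i(\chi\lambda+\tau\lambda^2)+\log\frac{\lambda+i}{\lambda-i}.
\]
Let A, E, N, and O denote the algebraic-decay, exponential-decay, non-oscillatory, and oscillatory regions of \cite{BBW} in the first quadrant. The regions A and N are bounded, while E and O stay away from the origin. They are separated by curves $\mathcal L_{\rm AE}$, $\mathcal L_{\rm AN}$, $\mathcal L_{\rm NO}$, $\mathcal L_{\rm EO}$, which meet at $P^+=(\frac94,\frac{3\sqrt3}8)$. The region A is where the zeros $\lambda^{(0)}<\lambda^{(1)}<\lambda^{(2)}$ of $\varphi'$ are real and distinct, with $\lambda^{(0)}=-\infty$ if $\tau=0$. We have $\lambda^{(1)}=\lambda^{(2)}$ on $\mathcal L_{\rm AE}$ and $\lambda^{(0)}=\lambda^{(1)}$ on $\mathcal L_{\rm AN}$. At $P^+$ all three zeros equal $-1/\sqrt3$.

We quote the following description of the controlling phases from \cite[\S3]{BB} and \cite[\S1.1, \S\S3--4, Lemmas 1--3]{BBW}. It contains no uniformity statement.

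\begin{proposition}\label{prop-phase}
At each point of the four regions there is a function $g(\lambda)=-g(\lambda^*)^*$, with $g=\bigO(\lambda^{-1})$ at infinity, and a bounded Jordan domain $D\subset\mathbb C^+$ containing $i$, with the following properties. Put $h:=\varphi-g$ and $V:=\Re h$. Then $V>0$ in $D$, and $V=0$ on $\partial D\cup\mathbb R$. The part of $\partial D$ in $\mathbb C^+$, oriented clockwise, consists of arcs $\Sigma$ and $\Gamma$, with $V>0$ on both sides of $\Sigma$ and $V<0$ just outside $\Gamma$. Moreover:
\begin{itemize}
\item In {\rm E}, $g=0$, $\Sigma$ is empty, and $\Gamma$ is a closed curve. The only zero $\lambda^+$ of $h'$ in $\mathbb C^+$ has $V(\lambda^+)<0$.
\item In {\rm A}, $g=0$, $\Sigma$ is empty, and $\Gamma$ runs from $\lambda^{(1)}$ to $\lambda^{(2)}$.
\item In {\rm N}, $h'$ has real zeros $\lambda^{(1)}<\lambda^{(2)}$. The arc $\Sigma$ runs from $\lambda^{(1)}$ to a point $a\in\mathbb C^+$, and $\Gamma$ runs from $a$ to $\lambda^{(2)}$. The function $g$ is analytic off $\Sigma\cup\Sigma^*$.
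\item In {\rm O}, $\Sigma$ runs from $b\in\mathbb C^+$ to $a\in\mathbb C^+$, and $\Gamma$ runs from $a$ to $b$. The function $g$ is analytic off $\Sigma\cup\Sigma^*\cup\Gm$. Here $\Gm\subset\{V=0\}$ is a simple symmetric arc from $b^*$ to $b$, on which $g_+-g_-$ is an imaginary constant $d$.
\end{itemize}
In {\rm N} and {\rm O}, $g_++g_--2\varphi$ is an imaginary constant $\Omega$ on $\Sigma$, and $(h')^2$ is rational. Its zeros in $\mathbb C^+$ are simple and are the non-real endpoints of $\Sigma$.
\end{proposition}

We call the endpoints of $\Sigma$ and $\Gamma$ the \emph{vertices}. In E the only vertex is, by definition, $\lambda^+$.

\subsection{Results}
The leading term comes from the outer model problem of \cite{BBW}, into which we insert a parameter $\gamma>0$.

\begin{rhp}[The outer model problem]\label{rhp-R}
Find a $2\times2$ matrix ${\bf R}_\gamma(\lambda)$ with the following properties.
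\begin{itemize}
\item[]\textbf{Analyticity:} ${\bf R}_\gamma$ is analytic off $\Sigma\cup\Gamma\cup\Gm$ and its reflection. It is bounded, apart from at most inverse fourth-root growth at $a,b,a^*,b^*$.
\item[]\textbf{Jump condition:} In $\mathbb C^+$, ${\bf R}_{\gamma,-}^{-1}{\bf R}_{\gamma,+}$ equals
\[
\bbm0&(\gamma c_2)^{-1}e^{n\Omega}\\-\gamma c_2e^{-n\Omega}&0\ebm\text{ on }\Sigma,\qquad c_1^{-\sigma_3}\text{ on }\Gamma,\qquad e^{-nd\sigma_3}\text{ on }\Gm.
\]
\item[]\textbf{Normalization and symmetry:} ${\bf R}_\gamma(\infty)=\I$ and ${\bf R}_\gamma(\lambda^*)^\dagger{\bf R}_\gamma(\lambda)=\I$.
\end{itemize}
\end{rhp}

In A, E, and N we take $\gamma=1$. In O we take
\begin{equation}\label{gamma}
\gamma:=\frac{\lfloor\hat\kappa\rfloor!\,e^{\hat\kappa}}{\sqrt{2\pi}\,\hat\kappa^{\lfloor\hat\kappa\rfloor+1/2}},\qquad \hat\kappa:=\max\{\kappa,\tfrac14\},\qquad\kappa:=\frac n\pi\int_\Sigma|h'||d\lambda|.
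\end{equation}
By Stirling's formula, $\gamma^{\pm1}=1+\bigO((1+\kappa)^{-1})$. Define
\[
\Psi_n(\chi,\tau):=2i\lim_{\lambda\to\infty}\lambda[{\bf R}_\gamma(\lambda)]_{12}.
\]
Then $\Psi_n=0$ in A and E. In N it is the modulated plane wave of \cite[Theorem 3]{BBW}. In O it is the theta-function expression of \cite[Theorem 4]{BBW}, with $c_2$ replaced by $\gamma c_2$ in the integrals over the two bands.

\begin{theorem}[The whole far field]\label{thm-uniform}
Let $s:=1+(\chi^{1/2}+\tau^{1/3})^{-1}$. There is a constant $C$, depending only on ${\bf c}$, such that for every $(\chi,\tau)$ in any of the four regions and every $n\ge Cs$,
\begin{equation}\label{main}
\big|\psi^{[2n]}(n\chi,n\tau)-\Psi_n(\chi,\tau)\big|\le Cs^{5/4}n^{-1/4}.
\end{equation}
\end{theorem}

Theorem \ref{thm-uniform} is proved in \S\S\ref{sec-lens}--\ref{sec-large}. Since $\psi^{[2n]}$ is continuous, \eqref{main} extends to the boundary curves. It holds with $\Psi_n=0$ on $\mathcal L_{\rm AE}$, $\mathcal L_{\rm AN}$, $\mathcal L_{\rm EO}$, and at $P^+$, and with any limiting value of $\Psi_n$ from N on $\mathcal L_{\rm NO}$.

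In particular, the error is $\bigO(n^{-1/4})$ uniformly outside any neighborhood of the origin in the $(\chi,\tau)$-plane. Near the origin the natural amplitude is $s$, and \eqref{main} is a relative error of $(s/n)^{1/4}$. For large $n$, the excluded points $n<Cs$ have $nx$ and $n^2t$ bounded, so they belong to the near field. The factor $\gamma$ changes $\Psi_n$ by $\bigO((1+\kappa)^{-1})$ (Lemma \ref{lem-compare}). This is $\bigO(n^{-1})$ at a fixed point of O, but it need not be small where the band $\Sigma$ is so short that $\kappa$ stays bounded.

On the boundary of A, where $\Psi_n$ vanishes, we find the true leading term. Fix $(\chi_0,\tau_0)\ne(0,0)$ on $\mathcal L_{\rm AE}$, on $\mathcal L_{\rm AN}$, or equal to $P^+$. Let $\lambda_*$ be the multiple zero of $\varphi'$ there. Put $k=4$ at $P^+$ and $k=3$ otherwise, and set
\begin{gather*}
q:=\left(\frac{n|\varphi^{(k)}(\lambda_*;\chi_0,\tau_0)|}{4(k-1)!}\right)^{1/k},\qquad\omega(\zeta):=\pm\frac4k\zeta^k+T\zeta^2+X\zeta,\\
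\chi=\chi_0+\frac{qX-2\lambda_*q^2T}n,\qquad\tau=\tau_0+\frac{q^2T}n.
\end{gather*}
Here $X,T$ are real, $T=0$ when $k=3$, and the lower sign is taken only on $\mathcal L_{\rm AN}$. Put $p:=\frac1{2\pi}\log(1+|\mu|^2)$ on $\mathcal L_{\rm AN}$ and $p:=0$ in the other two cases; a power with exponent proportional to $p$ is then read as $1$. Define ${\bf F}_*(\zeta)$ in $\mathbb C^+$ to be $\I$, except as follows:
\begin{itemize}
\item on $\mathcal L_{\rm AE}$, ${\bf F}_*={\bf T}$ for $\frac\pi6<\arg\zeta<\frac{5\pi}6$;
\item on $\mathcal L_{\rm AN}$, ${\bf F}_*={\bf T}$ for $\frac\pi6<\arg\zeta<\frac\pi2$, and ${\bf F}_*=\mathcal Sc_1^{-\sigma_3}$ for $0<\arg\zeta<\frac\pi6$;
\item at $P^+$, ${\bf F}_*={\bf T}$ for $\frac\pi8<\arg\zeta<\frac{5\pi}8$.
\end{itemize}
Extend it to $\mathbb C^-$ by ${\bf F}_*(\zeta^*)^\dagger{\bf F}_*(\zeta)=\I$.

\begin{rhp}[The boundary model problem]\label{rhp-model}
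Find an entire $2\times2$ matrix $\Phi_*(\zeta;X,T)$ such that, uniformly as $\zeta\to\infty$,
\[
\Phi_*{\bf F}_*e^{i\omega\sigma_3}(-\zeta)^{-ip\sigma_3}=\I+{\bf M}_*(X,T)\zeta^{-1}+o(\zeta^{-1}).
\]
\end{rhp}

\begin{theorem}[The boundary of the algebraic-decay region]\label{thm-boundary}
Riemann-Hilbert Problem \ref{rhp-model} has a unique solution for all real parameters. With $U:=2i[{\bf M}_*]_{12}$, we have, locally uniformly in the parameters,
\begin{equation}\label{boundary}
\psi^{[2n]}(n\chi,n\tau)=q^{-1}e^{-2n\varphi(\lambda_*;\chi,\tau)}\big(q(\lambda^{(2)}-\lambda_*)\big)^{-2ip}\big(U+o(1)\big),\quad n\to\infty.
\end{equation}
The function $U(\cdot,T)$ does not vanish identically on any interval. For $k=3$ it solves the complex Painlev\'e-II equation
\begin{equation}\label{PII}
U''+2|U|^2U=\pm XU,
\end{equation}
and on $\mathcal L_{\rm AE}$ it satisfies $U\sim-\mu^*{\rm Ai}(X)$ as $X\to+\infty$. For $k=4$ it solves \eqref{nls} in the variables $(X,T)$.
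\end{theorem}

\begin{theorem}[Optimality]\label{thm-sharp}
There are points $(\chi_n,\tau_n)\in{\rm A}$ tending to $P^+$ at which $n^{1/4}|\psi^{[2n]}-\Psi_n|$ has a positive limit. Hence the exponent $1/4$ in \eqref{main} cannot be increased.
\end{theorem}

Theorems \ref{thm-boundary} and \ref{thm-sharp} are proved in \S\ref{sec-boundary}. We do not compute the transitional correction to the plane wave along $\mathcal L_{\rm NO}$, and we keep ${\bf c}$ fixed throughout.

Several ingredients have precedents. The matrix factorizations are those of \cite{BBW}. The idea of replacing local parametrices by an a priori bound is due to Piorkowski \cite{Piorkowski}; here the bound comes from the maximum principle and does not depend on how the vertices coalesce. Hermite parametrices describe the birth of a band in \cite{BL,BLMo} and a soliton edge in \cite{CG}. The model on $\mathcal L_{\rm AN}$ is the tritronqu\'ee problem of \cite{BLM,Miller,BM25}, which also appears in \cite{ZGW}. For Painlev\'e-II functions and nonlinear Pearcey functions near caustics, see \cite{HS,Suleimanov,Kitaev}.

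\subsection{The far-field Riemann-Hilbert problem}
The following is \cite[Riemann-Hilbert Problem 2]{BBW} with the jump across the circle removed.

\begin{rhp}[The far-field problem]\label{rhp-Phi}
Find a $2\times2$ matrix $\Phi(\lambda)$ with the following properties.
\begin{itemize}
\item[]\textbf{Analyticity:} $\Phi$ is analytic in $\mathbb C\setminus\{\pm i\}$, and $\Phi\mathcal Se^{n\varphi\sigma_3}$ is analytic at $\pm i$.
\item[]\textbf{Normalization:} $\Phi e^{n\varphi\sigma_3}=\I+\bigO(\lambda^{-1})$ as $\lambda\to\infty$.
\end{itemize}
\end{rhp}

The soliton is $\psi^{[2n]}(n\chi,n\tau)=2i\lim_{\lambda\to\infty}\lambda[\Phi e^{n\varphi\sigma_3}]_{12}$. The solution is unique, has determinant one, and satisfies
\begin{equation}\label{lax}
\Phi(\lambda^*)^\dagger\Phi(\lambda)=\I,\qquad\Phi_x=\bbm-i\lambda&\psi^{[2n]}\\-\psi^{[2n]*}&i\lambda\ebm\Phi.
\end{equation}
In particular, $\Phi$ is unitary on the real axis. Until \S\ref{sec-boundary}, the constants $c,C>0$ and those implied by $\bigO$, $\lesssim$, and $\asymp$ depend only on ${\bf c}$.

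\section{The geometry of the lenses}\label{sec-lens}

We call $|h'||d\lambda|=|\nabla V||d\lambda|$ the \emph{flat metric}. Since $V$ is the Green function of $D$ with pole at $i$, flat length on $\partial D$ is $2\pi$ times harmonic measure at $i$. Let $\mathcal G(\lambda,\lambda'):=\log|(\lambda-\lambda'^*)/(\lambda-\lambda')|$.

Put $m:=\chi+\tau$ and fix a large constant $m_0$. We rescale as follows.
\begin{itemize}
\item \emph{The bounded regime}, $m\le m_0$. Put $w:=\lambda/s$ and $n_*:=n/s$, and multiply $h$, $V$, and the flat metric by $s$.
\item \emph{The large regime}, $m>m_0$. Put $w:=m(\lambda-i)$ and $n_*:=n$. Only E and O occur.
\end{itemize}
In both regimes $e^{nh}$ becomes $e^{n_*h}$, and $n_*$ is large. Distances are measured in the $w$-plane unless we say otherwise. The notation $h_w$ refers to the rescaled phase, and $h'$ to the original one. The region E in the large regime is treated separately in \S\ref{sec-large} and is excluded until then.

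From each side of $\Sigma$ and of $\Gamma$, follow the gradient lines of $|V|$ until $|V|=1$. They sweep out \emph{lenses} $K^{\rm in},K^{\rm out}$ along $\Sigma$ and $L^{\rm in},L^{\rm out}$ along $\Gamma$; we take the interiors of the closures of the swept sets. Gradient lines do not cross. They can be interrupted only at a zero of $h'$ with $V\ne0$, that is, at $\lambda^+$. So the lenses are disjoint. Their boundary $\Lambda$, apart from $\Sigma\cup\Gamma$, consists of \emph{tops}, on which $|V|=1$, and boundedly many \emph{sides}, which are gradient lines issuing from vertices.

For a polynomial $P$ of degree at most six, put $\ell(w,r):=r\max_{|w'-w|\le r}|P(w')|^{1/2}$. The maximum principle gives
\begin{equation}\label{doubling}
t\,\ell(w,r)\le\ell(w,tr)\le t^4\ell(w,r),\quad t\ge1.
\end{equation}
Along any path from $w$ to a point at distance $r$,
\begin{equation}\label{path}
\int|P|^{1/2}|dw'|\gtrsim\ell(w,r).
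\end{equation}
To see this, use $|w'-w_j|\ge\big||w'-w|-|w_j-w|\big|$ for each zero $w_j$. This reduces \eqref{path} to comparing $\int_0^r|\tilde P|^{1/2}$ with $r\max_{|t|\le r}|\tilde P(t)|^{1/2}$ for a polynomial $\tilde P$ of degree at most six, and these are comparable by compactness. If the largest coefficient of $P$ has modulus $\asymp1$, then $r^4\lesssim\ell(w,r)\lesssim r$ for bounded $w$ and $r$.

\begin{lemma}\label{lem-normal}
The lenses and vertices lie in a fixed bounded subset of the $w$-plane, at distance $\gtrsim1$ from the poles $\lambda=\pm i$. Within a fixed distance of them, $|h_w|^2\asymp|P(w)|$, where $P$ has degree at most six and its largest coefficient has modulus $\asymp1$.
\end{lemma}

\begin{proof}
Since $g'=\bigO(\lambda^{-2})$ and $g$ is analytic at $\pm i$,
\begin{equation}\label{calP}
\mathcal P(\lambda):=-(\lambda^2+1)^2(h')^2=\big((\chi+2\tau\lambda)(\lambda^2+1)-2\big)^2+(\alpha_1\lambda+\alpha_0)(\lambda^2+1)
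\end{equation}
for some constants $\alpha_0,\alpha_1$. Note that $\mathcal P(\pm i)=4$. By the Plemelj formula, $g'$ is the Cauchy transform of a measure on $\Sigma\cup\Sigma^*$ of total variation at most $4$. So $|g'|$ has bounded integral over $|\lambda|<\frac12$. We have $(\alpha_1\lambda+\alpha_0)/(\lambda^2+1)=2\varphi'g'-(g')^2$. Integrating the square root of the modulus over that disk gives $|\alpha_0|+|\alpha_1|\lesssim1+m$.

\emph{The bounded regime.} Take $P(w):=\mathcal P(sw)$, so that $h_w^2=-P/(w^2+s^{-2})^2$. We claim that
\begin{enumerate}
\item[(i)] $P$ has bounded coefficients;
\item[(ii)] $\Sigma\cup\Gamma$ has bounded flat length and lies within bounded flat distance of a fixed disk.
\end{enumerate}
If $s$ is bounded, (i) has just been shown. Also (ii) holds, because $\partial D$ meets $|\lambda-i|\le1$ and has flat length $2\pi s$.

Let $s$ be large, so that we are in A or N. In A, $\alpha_0=\alpha_1=0$ and $\chi s^2,\tau s^3\lesssim1$, which gives (i). The equation $\chi+2\tau\lambda=2/(1+\lambda^2)$ gives $0<\lambda^{(2)}\lesssim s$. In N, let $\mathfrak r(\lambda)^2=(\lambda-a)(\lambda-a^*)$ with $\mathfrak r\sim\lambda$, cut on $\Sigma\cup\Sigma^*$, and write $\mathfrak r(i)=u_1+iu_2$. Squaring gives $\Re a=-u_1u_2$ and $(\Im a)^2=(1+u_1^2)(1-u_2^2)$. The formula for $h'$ and the two endpoint equations in \cite[\S3]{BBW} then read
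\begin{gather*}
(\lambda^2+1)h'=2i\,\mathfrak r(\lambda)\Big[\tau(\lambda^2+1)+\frac{u_2\lambda-u_1}{u_1^2+u_2^2}\Big],\\
\tau=\frac{2u_1}{(u_1^2+u_2^2)(1+u_1^2)},\qquad\chi=\frac{2u_2(1+3u_1^2)}{(u_1^2+u_2^2)(1+u_1^2)}.
\end{gather*}
Since $|u_2|<1$, small $m$ forces $u_1$ to be large. Then $u_1\asymp s$ and $|a|\lesssim s$, and (i) follows.

In both regions, (i) and $P(\pm i/s)=4$ give $P=4+(w^2+s^{-2})\bigO(1)$ near $w=0$. Thus $h_w=\pm2i(w^2+s^{-2})^{-1}+\bigO(1)$ there. Integrating from the real axis,
\[
|V|=|s\mathcal G(\lambda,i)+\bigO(\Im w)|,\qquad s\mathcal G(\lambda,i)\ge\frac{2\Im w}{|w+i/s|^2}.
\]
So $V\neq0$ in a fixed half-disk about $w=0$, and this half-disk lies in $D$. Therefore $\Sigma\cup\Gamma$ has harmonic measure $\bigO(1/s)$, which proves (ii).

By \eqref{calP}, the coefficients of $w^6$ and $w^4$ in $P$ are $4\tau^2s^6$ and $(\chi^2+8\tau^2)s^4$, and one of them is $\gtrsim1$. By \eqref{path}, crossing $r/2<|w|<r$ takes flat length $\gtrsim r$ for large $r$. With (ii), this bounds the lenses.

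Next, $|P|\asymp1$ within a fixed distance of the poles, so the flat distance to a pole diverges at least logarithmically. In A, N, and O the set $\Sigma\cup\Gamma$ contains a zero of $P$, so (ii) keeps the lenses away from the poles. In E we have $s\asymp1$ and $V=s\Re\varphi$, so the inequality $|V|\le1$ does the same. The equation $\varphi'(\lambda^+)=0$ bounds $\lambda^+$.

\emph{The large regime.} Take $P(w):=\mathcal P(i+w/m)$. By \eqref{calP}, on bounded sets $P$ is within $\bigO(1/m)$ of a quadratic with bounded coefficients, constant term $4$, and leading coefficient $-4(\chi+2i\tau)^2/m^2$. So $P$ has two zeros with $|w|\asymp1$, and these must be $a$ and $b$. Also $|h_w|^2\asymp|P|/|w|^2$. The lenses are within flat distance $2\pi+1$ of $a$, so $|w|\asymp1$ on them once $m_0$ is large.
\end{proof}

\begin{lemma}\label{lem-length}
Each of $\Lambda$, $\Sigma$, and $\Gamma$ has length $\bigO(r)$ in every disk of radius $r$, and
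\begin{equation}\label{side-integral}
\int_\Lambda e^{-n_*|V|}|dw|\lesssim n_*^{-1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Call a disk good if its radius is small compared with $1$ and with its distance to the zeros of $P$. In a good disk $h_w$ is nearly constant up to sign, and $|V|$ is the modulus of the real part of an analytic branch of $h$. A level set of $|V|$ therefore meets the disk in at most two nearly straight arcs. Along a side, $|V|$ increases with speed $|h_w|$, so the length of the side in the disk is at most a constant times the radius.

Apart from the zeros of $P$, a disk of radius $r\lesssim1$ has a Whitney covering by good disks whose radii sum to $\bigO(r)$. This proves the first claim. On a side issuing from a vertex $v$, \eqref{path} gives $|V|\gtrsim|w-v|^4$, and \eqref{side-integral} follows.
\end{proof}

For a non-real vertex $v$, let $\varepsilon(v)$ be its distance to the poles and the real $\lambda$-axis. Then $\varepsilon(v)\asymp\Im v$ in the bounded regime, and $\varepsilon(v)\asymp1$ in the large regime. Fix small constants $1\gg\eta_0\gg\eta_1\gg\eta_2$.

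In O, put $\delta:=|a-b|$, and say that $a,b$ form a \emph{pair} if $\delta\le\eta_1\varepsilon(b)$. To a pair we attach the disk $\DD$ of radius $\eta_0\varepsilon(b)$ about $b$. To any other non-real endpoint $v$ of $\Sigma$ we attach the disk $\DD$ of radius $\eta_2\varepsilon(v)$ about $v$. For such a disk, with center $v$ and radius $r$, put
\[
n_\DD:=n_*\ell(v,r)\gtrsim n_*r^4.
\]

\begin{lemma}\label{lem-pair}
If $a,b$ form a pair, then $\Sigma$ has diameter $\bigO(\delta)$. There is a conformal coordinate $z$ near $\overline\DD$ that maps $\Sigma$ to $[-1,1]$ and $D\cap\DD$ into $\Im z<0$, such that
\begin{equation}\label{weber}
n_*V=-\kappa\,\Re\big(z\sqrt{z^2-1}-\log J\big),\qquad J:=z+\sqrt{z^2-1}\sim2z.
\end{equation}
On $\partial\DD$ we have $|z|\ge3$ and $\kappa|z|^2\asymp n_\DD$.
\end{lemma}

\begin{proof}
In a disk much larger than $\DD$ we have $h_w^2=(w-a)(w-b)f(w)$, with $f$ bounded and nearly constant. So the shortest flat path from $a$ to $b$ has diameter $\bigO(\delta)$, and $h_w\,dw$ has constant argument along it. As $V(a)=V(b)=0$, this path lies in $\{V=0\}$. Three arcs of that set end at $b$, namely $\Sigma$, $\Gamma$, and $\Gm$. The simple arc $\Gm$ cannot pass through $a$, because two of the three arcs at $a$ return to $b$. So the short path is $\Sigma$ or $\Gamma$.

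To exclude $\Gamma$, change the sign of the unscaled function $V$ inside $D$. The result is harmonic across $\Sigma$. Comparing singularities and boundary values shows that it equals
\[
-\Im(\chi\lambda+\tau\lambda^2)-\mathcal G(\lambda,i)+\frac1\pi\int_\Gamma\mathcal G(\lambda,\lambda')|h'(\lambda')||d\lambda'|.
\]
It vanishes at a point $iy\in\partial D$ with $y>1$. Since $\chi\ge0$,
\[
\mathcal G(iy,i)\le\frac1\pi\int_\Gamma\mathcal G(iy,\lambda')|h'(\lambda')||d\lambda'|.
\]
If $\Gamma$ is the short path, then $|h_w|\lesssim\delta$ on it. In the bounded regime the left side is $\gtrsim1$ and the right side is $\bigO(\delta^2\log(\varepsilon(b)/\delta))$. In the large regime the left side is at least $\log m-C$ and the right side is $\bigO(\delta^2\log(m/\delta))$. Both are impossible for small $\eta_1$.

The coordinate $z$ is the usual transformation for two turning points \cite{Olver}. The metrics $n_*|h_w||dw|$ and $2\kappa|z^2-1|^{1/2}|dz|$ are both flat apart from two cone points of angle $3\pi$, joined by a segment of length $\pi\kappa$. Geodesics in a disk without poles are unique \cite[\S14]{Strebel}. So the neighborhoods of the two segments are isometric out to the flat distance of the boundary of the larger disk, and the isometry is conformal. Replacing $z$ by $-z$ if necessary puts $D$ below the real $z$-axis. Comparing flat distances from the segment gives the last assertion.
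\end{proof}

\section{A priori bounds}\label{sec-apriori}

Define a piecewise constant matrix ${\bf F}$ in $\mathbb C^+$. Off the lenses, it equals $\mathcal S$ in $D$ and $\I$ outside $D$. On the lenses it equals
\begin{equation}\label{frames}
L^{\rm out}:\ {\bf T},\qquad L^{\rm in}:\ {\bf T}c_1^{\sigma_3},\qquad K^{\rm out}:\ \bbm1&\mu^{-1}\\0&1\ebm,\qquad K^{\rm in}:\ {\bf T}\bbm1&-\mu^{-1}\\0&1\ebm c_1^{\sigma_3}.
\end{equation}
Put ${\bf Q}:=\Phi{\bf F}e^{n_*h\sigma_3}$ in $\mathbb C^+$, and extend it by ${\bf Q}(\lambda^*)^\dagger{\bf Q}(\lambda)=\I$. Then ${\bf Q}$ is analytic at $\pm i$ and unitary on $\mathbb R$, and $\psi^{[2n]}=2i\lim\lambda[{\bf Q}]_{12}$. On $\Sigma$, $\Gamma$, and $\Gm$ it has the same jumps as ${\bf R}_1$.

In a disk where $V>0$, all values of ${\bf F}$ have the same first column. In a disk where $V<0$, they have the same second column. As $\det{\bf F}=1$, the pieces of ${\bf Q}$ in such a disk differ by right factors
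\begin{equation}\label{shear}
\I+\bigO(e^{-2n_*|V|}).
\end{equation}
This applies in particular to the jumps on $\Lambda$.

Multiply ${\bf R}_\gamma$ on the right by $|\gamma c_1c_2|^{-\sigma_3/2}$ in $D$ and by $|\gamma\mu|^{-\sigma_3/2}$ in $\mathbb C^+\setminus D$, and call the result $\widehat{\bf R}_\gamma$. Its jumps in $\mathbb C^+$ are constant unitary matrices, so $\log\|\widehat{\bf R}_\gamma\|$ is subharmonic across them. Define $\widehat{\bf Q}$ in the same way, with $\gamma=1$.

\begin{lemma}\label{lem-R}
Riemann-Hilbert Problem \ref{rhp-R} has a unique solution, both for $\gamma=1$ and for \eqref{gamma}. In $\mathbb C^+$,
\[
\|{\bf R}_\gamma(\lambda)\|\lesssim\prod_{v}\left|\frac{\lambda-v^*}{\lambda-v}\right|^{1/4},
\]
where $v$ runs over the non-real endpoints of $\Sigma$.
\end{lemma}

\begin{proof}
Uniqueness follows from Liouville's theorem. In A and E the solution is diagonal and elementary. In N it is given in \cite[\S3]{BBW}.

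In O, divide out explicit local solutions in small symmetric disks about $a,b,a^*,b^*$. This gives a problem on a symmetric contour whose jump is piecewise smooth, has determinant one, and is compatible at intersections. With a symmetric orientation, the jumps at $\lambda$ and $\lambda^*$ are adjoints of each other, and there is no jump on $\mathbb R$. Such a problem is solvable by \cite[Theorem 9.3]{Zhou}.

Finally, $\log\|\widehat{\bf R}_\gamma\|-\frac14\sum_v\mathcal G(\cdot,v)$ is subharmonic and bounded above in $\mathbb C^+$. On $\mathbb R$ it is at most $C$, because ${\bf R}_\gamma$ is unitary there. The maximum principle gives the bound.
\end{proof}

The same argument nearly applies to ${\bf Q}$. The loss across $\Lambda$ can be absorbed by a barrier. In the bounded regime define $\rho(w)$ by $n_*\ell(w,\rho(w))=1$. Then $n_*^{-1}\lesssim\rho\lesssim n_*^{-1/4}$ on bounded sets.

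\begin{lemma}\label{lem-Q}
In the bounded regime, for $w\in\mathbb C^+$,
\[
\|{\bf Q}(w)\|\le C\prod_{\text{vertices }v}\left(1+\frac{\Im v}{|w-v|+\rho(v)}\right)^C.
\]
\end{lemma}

\begin{proof}
For a vertex $v$, put
\[
B_v(w):=\log\frac{|w-v^*+i\rho(v)|^2}{|w-v|^2+\rho(v)^2},\qquad t_v(w):=1+\frac{|w-v|}{\rho(v)}.
\]
In $\mathbb C^+$ we have $B_v\ge0$ and $-\Delta B_v\asymp\rho(v)^{-2}t_v^{-4}$. Comparing nested disks and using \eqref{doubling} gives
\begin{equation}\label{slow}
\tfrac1{16}t_v(w)^{-3}\rho(v)\le\rho(w)\le t_v(w)\rho(v).
\end{equation}
Let $u:=\log\|\widehat{\bf Q}\|$ and $B:=K\sum_vB_v$, with $K$ to be chosen. Put $S:=\sup_{\mathbb C^+}(u-B)$, which is finite for each $n$. It suffices to show that $S\le C$, and we may assume $S\ge0$.

The function $u-B$ is subharmonic off $\Lambda$ and at most $C$ on $\mathbb R$. So either $S\le C$, or $S$ is the supremum of the one-sided values of $u-B$ on $\Lambda$. Let $w\in\Lambda$ and $\rho=\rho(w)$. On the disk of radius $\rho$ about $w$, the oscillation of $n_*V$ is bounded.

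\emph{Case 1: $\Im w<\rho/2$.} The disk meets $\mathbb R$, so $n_*V$ is bounded on it, and $u=\log\|\Phi\|+\bigO(1)$ on its part in $\mathbb C^+$. The function $\log\|\Phi\|$ is subharmonic and vanishes on the real chord. That chord has harmonic measure at least $\frac13$ at $w$. Since $B$ is superharmonic and nonnegative,
\begin{equation}\label{case1}
u(w)-B(w)\le C+\tfrac23S.
\end{equation}

\emph{Case 2: $\Im w\ge\rho/2$.} On the disk of radius $\rho/2$ about $w$, the function $u$ is within $Ce^{-2n_*|V(w)|}$ of a subharmonic function. If $n_*|V(w)|$ is bounded, take $\log\|\Phi\|$. Otherwise $V$ has one sign on the disk; continue one piece of $\widehat{\bf Q}$ analytically and use \eqref{shear}. Averaging over this disk and using \eqref{slow},
\[
u(w)-B(w)\le S+Ce^{-2n_*|V(w)|}-cK\sum_vt_v(w)^{-10}.
\]
If $w$ is on a side issuing from $v$, then \eqref{path} and \eqref{doubling} give $n_*|V(w)|\ge ct_v(w)-C$. The same inequality holds on a top for every $v$, since $t_v\lesssim n_*$. So for a sufficiently large constant $K$ we get $u(w)-B(w)\le S-cn_*^{-10}$.

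Thus $S$ cannot be approached in Case 2, and \eqref{case1} gives $S\le3C$.
\end{proof}

\section{The band endpoints}\label{sec-local}

From now on, let ${\bf R}:={\bf R}_\gamma$ if $a,b$ form a pair, and ${\bf R}:={\bf R}_1$ otherwise.

\begin{lemma}\label{lem-parametrix}
Let $\DD$ be one of the disks defined before Lemma \ref{lem-pair}, and suppose $n_\DD\gtrsim1$. There is a matrix $\widetilde\Phi$, analytic in $\DD$ with determinant one, such that $\widetilde{\bf R}:=\widetilde\Phi{\bf F}e^{n_*h\sigma_3}$ satisfies
\[
{\bf R}^{-1}\widetilde{\bf R}=\I+\bigO(n_\DD^{-1/4})\quad\text{on }\partial\DD.
\]
In particular, ${\bf Q}\widetilde{\bf R}^{-1}=\Phi\widetilde\Phi^{-1}$ is analytic in $\DD$.
\end{lemma}

\begin{proof}
In $\DD$, $|V|$ is less than $1$ and less than the flat distance to the boundary of a suitable larger disk. So $\DD$ meets no top, and it meets only the initial parts of the sides issuing from its own vertices.

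For a single endpoint, $h_w^2$ has one simple zero in the larger disk. The three sides and $\Sigma$ form the standard Airy configuration, and the Airy variable has modulus $\asymp n_\DD^{2/3}$ on $\partial\DD$. The Airy parametrix \cite{DKMVZ} then gives the assertion with error $\bigO(n_\DD^{-1})$.

Now let $a,b$ form a pair, and use the coordinate $z$ of Lemma \ref{lem-pair}.

\emph{The Hermite model.} Let $j$ be an integer nearest to $\kappa$, and put $\nu:=j-\kappa\in[-\frac12,\frac12]$. The monic orthogonal polynomials for the weight $e^{-2\kappa z^2}$ on $\mathbb R$ have squared norms $\mathfrak h_j=\sqrt{2\pi}\,j!\,(4\kappa)^{-j-1/2}$. Let ${\bf Y}$ be the associated Fokas-Its-Kitaev matrix \cite{DKMVZ}, so that
\[
{\bf Y}_+={\bf Y}_-\bbm1&e^{-2\kappa z^2}\\0&1\ebm,\qquad{\bf Y}z^{-j\sigma_3}=\I+\frac1z\bbm0&i\mathfrak h_j/2\pi\\-2\pi i/\mathfrak h_{j-1}&0\ebm+\cdots,
\]
with $1/\mathfrak h_{-1}:=0$. With $\beta:=((z-1)/(z+1))^{1/4}$, put
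\begin{gather*}
{\bf H}:=(2^je^{\kappa/2})^{\sigma_3}{\bf Y}e^{-\kappa z^2\sigma_3},\qquad{\bf G}:={\bf B}_\gamma\big(J^je^{-\kappa z\sqrt{z^2-1}}\big)^{\sigma_3},\\
{\bf B}_\gamma:=\frac12\bbm\beta+\beta^{-1}&-i\gamma(\beta-\beta^{-1})\\i\gamma^{-1}(\beta-\beta^{-1})&\beta+\beta^{-1}\ebm.
\end{gather*}
Then ${\bf H}$ has the jump $\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ on $\mathbb R$, and ${\bf G}$ has the jump $\left[\begin{smallmatrix}0&\gamma\\-1/\gamma&0\end{smallmatrix}\right]$ on $(-1,1)$.

Let ${\bf M}:={\bf H}{\bf G}^{-1}$ and $\gamma_j:=j!\,e^\kappa/(\sqrt{2\pi}\,\kappa^{j+1/2})$, with $1/\gamma_{-1}:=0$. For $\kappa\ge\frac14$ and $|z|\ge3$,
\begin{equation}\label{M-expansion}
{\bf M}=\I+\frac i{2z}\bbm0&\gamma_j-\gamma\\\gamma^{-1}-\gamma_{j-1}^{-1}&0\ebm+\bigO\Big(\frac1{\kappa|z|^2}\Big).
\end{equation}
The coefficient of $z^{-1}$ is read off from the formulas above, and it is $\bigO(\kappa^{-1})$. For bounded $\kappa$ the remainder estimate is the expansion of ${\bf Y}$ at infinity.

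For large $\kappa$, first replace $\gamma$ by $1$ in ${\bf G}$. Then ${\bf M}$ is, for $|z|\ge3$, the error matrix in the steepest-descent analysis of the Hermite polynomials \cite{DKMVZ}. Its jumps are $\I+\bigO(\kappa^{-1})$ on fixed circles about $\pm1$ and exponentially close to $\I$ elsewhere. Taking the degree to be $\kappa+\nu$ only multiplies the outer parametrix by $J^{\nu\sigma_3}$, which is bounded on those circles. This gives the remainder estimate. Restoring $\gamma$ multiplies ${\bf M}$ by ${\bf B}_1{\bf B}_\gamma^{-1}$, which is analytic for $|z|>1$ and equals $\I+\bigO(1/(\kappa|z|))$ for $|z|\ge2$. So \eqref{M-expansion} holds.

We claim that
\begin{equation}\label{M-claim}
|z|^{-\nu\sigma_3}({\bf M}-\I)|z|^{\nu\sigma_3}=\bigO(n_\DD^{-1/4})\quad\text{on }\partial\DD.
\end{equation}
Let $\kappa\ge\frac14$. If $\nu\le0$, the conjugation enlarges only the $(1,2)$ entry. In that case $j=\lfloor\kappa\rfloor$, so $\gamma=\gamma_j$. If $\nu>0$, it enlarges only the $(2,1)$ entry, and $\gamma=\gamma_{j-1}$. In either case \eqref{gamma} makes the enlarged entry of the $z^{-1}$ term vanish. Since $|z|^{2|\nu|}\le|z|$, the left side of \eqref{M-claim} is $\bigO(1/(\kappa|z|))=\bigO(n_\DD^{-1/2})$.

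If $\kappa<\frac14$, then $j=0$ and $\nu=-\kappa$. Now ${\bf Y}$ is triangular, and its off-diagonal entry is $\bigO(1/(\sqrt\kappa|z|))$. Hence ${\bf M}-\I=\bigO(n_\DD^{-1/2})$. The conjugation costs at most $|z|^{2\kappa}\lesssim(n_\DD/\kappa)^\kappa\lesssim n_\DD^{1/4}$. This proves \eqref{M-claim}.

\emph{The parametrix.} In $\DD$ the sides bounding $L^{\rm out}$ are the real rays $|z|>1$. By \eqref{frames}, ${\bf F}={\bf F}_0{\bf F}_1{\bf F}_2$, where:
\begin{itemize}
\item ${\bf F}_0$ is $\I$ for $\Im z>0$ and ${\bf T}$ for $\Im z<0$;
\item ${\bf F}_1$ is unipotent upper triangular on $K^{\rm in}\cup K^{\rm out}$ and $\I$ elsewhere;
\item ${\bf F}_2$ is $c_1^{\sigma_3}$ in $D$ and $\I$ elsewhere.
\end{itemize}
Let $\Pi:=\left[\begin{smallmatrix}0&-1/\mu\\1&0\end{smallmatrix}\right]$. Then
\[
\Pi^{-1}{\bf T}^{-1}\Pi=\bbm1&1\\0&1\ebm,\qquad\Pi^{-1}c_1^{\sigma_3}\bbm0&(\gamma c_2)^{-1}\\-\gamma c_2&0\ebm\Pi=\bbm0&\gamma\\-\gamma^{-1}&0\ebm.
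\]
By the first identity, ${\bf H}\Pi^{-1}{\bf F}_0^{-1}$ is entire in $z$. By the second, ${\bf E}:={\bf R}e^{-n_*h\sigma_3}{\bf F}_2^{-1}\Pi{\bf G}^{-1}$ has no jump on $\Sigma$. It has none on $\Gamma$ or $\Gm$ either, and its singularities at $a,b$ are removable. So we may take $\widetilde\Phi:={\bf E}{\bf H}\Pi^{-1}{\bf F}_0^{-1}$. Then
\[
{\bf R}^{-1}\widetilde{\bf R}={\bf Z}^{-1}{\bf M}{\bf Z}\cdot e^{-n_*h\sigma_3}{\bf F}_2^{-1}{\bf F}_1{\bf F}_2e^{n_*h\sigma_3},\qquad{\bf Z}:={\bf G}\Pi^{-1}{\bf F}_2e^{n_*h\sigma_3}.
\]
By \eqref{weber}, the scalar in ${\bf G}$ has modulus $|J|^\nu e^{n_*V}$. Also ${\bf B}_\gamma=\I+\bigO(1/z)$ and $|2\nu|\le1$. Hence $|z|^{-\nu\sigma_3}{\bf Z}$ and its inverse are bounded on $\partial\DD$, and \eqref{M-claim} controls the first factor. The second factor differs from $\I$ only on $K^{\rm in}\cup K^{\rm out}$, where $n_*V\gtrsim n_\DD$ on $\partial\DD$. So it is $\I+\bigO(e^{-cn_\DD})$.
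\end{proof}

\begin{lemma}\label{lem-compare}
In {\rm O}, replacing $\gamma$ by $1$ changes $\Psi_n$ by $\bigO((1+\kappa)^{-1})$. If $a,b$ do not form a pair, the change is $\bigO(n^{-1/4})$.
\end{lemma}

\begin{proof}
In this proof lengths are measured in $\lambda$. The matrix ${\bf R}_\gamma{\bf R}_1^{-1}$ jumps only on $\Sigma\cup\Sigma^*$. By the Plemelj formula and Lemma \ref{lem-R}, the change is at most
\[
\frac C{1+\kappa}\int_\Sigma\prod_{v=a,b}\Big(1+\frac{\Im v}{|\lambda-v|}\Big)^{1/2}|d\lambda|.
\]
Let $\varrho$ be the diameter of $\Sigma$, and put $y:=\Im a+\Im b$. By Lemma \ref{lem-length}, the integral is $\bigO(\varrho+y+y\log(\varrho/|a-b|))$.

For a pair, and throughout the large regime, $\varrho\asymp|a-b|$. For a non-pair in the bounded regime, $y\lesssim|a-b|$. So the integral is always $\bigO(\varrho+y)=\bigO(1)$.

For a non-pair in the bounded regime, \eqref{path} gives $\kappa\gtrsim n\varrho^4$, so the change is $\bigO(\varrho/(1+n\varrho^4))=\bigO(n^{-1/4})$. For a non-pair in the large regime, $\kappa\gtrsim n$.
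\end{proof}

\section{The bounded regime}\label{sec-bounded}

We prove Theorem \ref{thm-uniform} for $m\le m_0$. Put ${\bf W}:={\bf Q}{\bf R}^{-1}=\I+{\bf W}_1/w+\cdots$. By Lemma \ref{lem-compare}, and since $\lambda=sw$, it suffices to show that ${\bf W}_1=\bigO(n_*^{-1/4})$.

There are at most two non-real vertices. So we can choose $r_n\in\{1,10^2,10^4\}\cdot n_*^{-1/4}$ such that no vertex has $r_n<\Im v\le100r_n$. Call $v$ \emph{low} if $\Im v\le r_n$, and \emph{high} otherwise. The two members of a pair are of the same kind.

For each low vertex, remove from the plane the disk of radius $2r_n$ about $\Re v$. For the high endpoints of $\Sigma$, remove the disks $\DD$ and their reflections; these have $n_\DD\gtrsim1$. In the case of a pair, $\Sigma$ lies in the removed set by Lemma \ref{lem-pair}. So in every case ${\bf W}$ jumps only on $\Lambda\cup\Lambda^*$ in the remaining set. Cauchy's theorem gives
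\begin{equation}\label{cauchy}
2\pi\|{\bf W}_1\|\le\int_{\Lambda\cup\Lambda^*}\|{\bf W}_+-{\bf W}_-\||dw|+\sum\Big\|\oint{\bf W}\,dw\Big\|.
\end{equation}
The first integral is taken over the remaining set, and the sum runs over the boundaries of the removed components.

Suppose first that there is no high vertex $\lambda^+$. Every remaining point is at distance $\gtrsim\Im v$ from every vertex $v$. By Lemmas \ref{lem-R} and \ref{lem-Q}, ${\bf Q}^{\pm1}$ and ${\bf R}^{\pm1}$ are bounded on the remaining set. The first term in \eqref{cauchy} is then $\bigO(n_*^{-1/4})$ by \eqref{shear} and \eqref{side-integral}. The low disks have total perimeter $\bigO(r_n)$, so their contribution is of the same order.

On a high disk $\DD$ of radius $r$, subtract the analytic function ${\bf Q}\widetilde{\bf R}^{-1}$. By Lemma \ref{lem-parametrix},
\[
\oint_{\partial\DD}{\bf W}\,dw=\oint_{\partial\DD}{\bf Q}(\I-\widetilde{\bf R}^{-1}{\bf R}){\bf R}^{-1}dw=\bigO\big(r(n_*r^4)^{-1/4}\big)=\bigO(n_*^{-1/4}).
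\]

Now suppose that $\lambda^+$ is high. Here ${\bf R}$ is constant in $D$ and outside $D$. Take a disk about $\lambda^+$ of radius $c\Im\lambda^+$, on which $V$ oscillates by less than $1$. Outside it, ${\bf Q}$ is bounded in $\mathbb C^+$ as before. Inside it, Lemma \ref{lem-Q} gives $\|{\bf Q}\|\le n_*^C$, so the tops contribute an exponentially small amount.

On the sides the jump is lower triangular, so ${\bf W}_+-{\bf W}_-$ involves only the second column of ${\bf Q}$. If the disk meets a side, then $V<1$ throughout the disk, and ${\bf F}$ takes only the values $\I$, ${\bf T}$, and ${\bf T}c_1^{\sigma_3}$ there. The second column of ${\bf Q}$ is then the analytic vector $\Phi(0,1)^{\mathsf T}e^{-n_*h}$, up to a factor $1$ or $c_1^{-1}$. It is bounded on the circle, hence in the disk. So \eqref{side-integral} applies again. This completes the proof for $m\le m_0$.

\section{The large regime}\label{sec-large}

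We now prove Theorem \ref{thm-uniform} for $m>m_0$, where $s\asymp1$.

\subsection{The exponential-decay region}
For $|w|\asymp1$ we have, together with derivatives,
\[
\varphi=\text{const}+i(\chi+2i\tau)w/m-\log w+\bigO(1/m).
\]
So $\lambda^+$ has $|w|\asymp1$. On the circle $\lambda=i+(\lambda^+-i)e^{i\theta}$, $|\theta|\le\pi$, the function $\Re\varphi$ is $\text{const}+\cos\theta+\bigO(1/m)$ in $C^2$, and it is stationary at $\theta=0$. Hence $\Re\varphi\le\Re\varphi(\lambda^+)-c\theta^2\le-c\theta^2$.

In $\mathbb C^+$, take $\Phi{\bf T}e^{n\varphi\sigma_3}$ inside this circle and $\Phi e^{n\varphi\sigma_3}$ outside it, and extend by symmetry. The result is analytic at $\pm i$. Its jump on the circle is lower triangular, with off-diagonal entry $-\mu e^{2n\varphi}$ of $L^1$ norm $\bigO(n^{-1/2})$. Its jump on the reflected circle is upper triangular.

By the Plemelj formula, each column is a constant plus an integral of the other column over one of the circles. The circles are at distance at least $1$ from each other, so this system is a contraction in the supremum norm. Therefore $\psi^{[2n]}=\bigO(n^{-1/2})$.

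\subsection{The oscillatory region}
All disks $\DD$ now have radius $\asymp1$, and $n_\DD\asymp n$. Let ${\bf W}$ be ${\bf Q}\widetilde{\bf R}^{-1}$ in these disks and ${\bf Q}{\bf R}^{-1}$ outside them, with the symmetric definition in $\mathbb C^-$. Its jump contour in $\mathbb C^+$ is a set $\mathcal C$, consisting of the circles and the part of $\Lambda$ outside them. On that part of $\Lambda$ we have $|V|\gtrsim1$. So, by \eqref{shear} and Lemma \ref{lem-parametrix},
\begin{equation}\label{large-jump}
{\bf W}_+-{\bf W}_-={\bf W}_-{\bf R}\,\bigO(n^{-1/4})\,{\bf R}^{-1}.
\end{equation}
The matrix ${\bf R}$ need not be bounded on $\mathcal C$ as $m\to\infty$. However, we claim that
\begin{equation}\label{factor}
{\bf R}={\bf E}_m{\bf R}^0\quad\text{on }\mathcal C,
\end{equation}
where ${\bf E}_m$ is constant, $\|{\bf E}_m^{\pm1}\|\lesssim m^{1/2}$, and $({\bf R}^0)^{\pm1}$ is bounded.

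To prove this, let $z$ be the affine coordinate with $z(a)=1$ and $z(b)=-1$. The matrix $\widehat{\bf R}$ continues analytically around $a$ and $b$, with off-diagonal unitary monodromy matrices of determinant one. So does ${\bf B}_1(z)J(z)^{\nu\sigma_3}$ for real $\nu$. For a suitable $\nu\in[-\frac12,\frac12]$, the two monodromies agree after conjugation by a constant diagonal unitary matrix. Hence, for $|\lambda-i|\le\frac12$,
\[
\widehat{\bf R}={\bf E}(\lambda)\,(\delta/m)^{\nu\sigma_3}{\bf B}_1J^{\nu\sigma_3}\,\mathcal U,
\]
where $\mathcal U$ is piecewise constant and unitary, and ${\bf E}$ is analytic with $|\det{\bf E}|=1$.

On $|\lambda-i|=\frac12$ we have $|J|\asymp m/\delta$ and ${\bf B}_1=\I+\bigO(1/J)$, and ${\bf R}$ is bounded by Lemma \ref{lem-R}. So ${\bf E}$ is bounded there, and hence inside. On $\mathcal C$ we have $|J|\asymp1/\delta$, so $\delta^{\nu\sigma_3}{\bf B}_1J^{\nu\sigma_3}$ is bounded. Also ${\bf E}(i)^{-1}{\bf E}(\lambda)=\I+\bigO(1/m)$ on $\mathcal C$, and this stays bounded after conjugation by $m^{\nu\sigma_3}$. Thus \eqref{factor} holds with ${\bf E}_m={\bf E}(i)m^{-\nu\sigma_3}$.

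Let ${\bf X}:={\bf W}_-{\bf R}$ on $\mathcal C\cup\mathcal C^*$, and use the $L^2$ norm for the measure $m|d\lambda|$. By \eqref{large-jump},
\[
{\bf X}(\lambda)={\bf R}(\lambda)+\frac1{2\pi i}\int\frac{{\bf X}(\lambda')\,\bigO(n^{-1/4})\,{\bf R}(\lambda')^{-1}{\bf R}(\lambda)}{\lambda'-\lambda_-}\,d\lambda'.
\]
If $\lambda$ and $\lambda'$ lie in the same half-plane, the constant matrix in \eqref{factor} cancels. The Cauchy operator is uniformly bounded on $L^2$, by Lemma \ref{lem-length} and David's theorem for curves having length $\bigO(r)$ in every disk of radius $r$ \cite{David}. If they lie in opposite half-planes, then $|\lambda-\lambda'|\ge1$ and $\|{\bf R}(\lambda')^{-1}{\bf R}(\lambda)\|\lesssim m$, while the contour has length $\bigO(1/m)$ in $\lambda$.

So the integral operator has norm $\bigO(n^{-1/4})$, and $\|{\bf X}\|_{L^2}\lesssim m^{1/2}$. The coefficient of $\lambda^{-1}$ in ${\bf W}$ is therefore
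\[
\bigO\big(m^{1/2}\cdot n^{-1/4}\cdot m^{1/2}\cdot m^{-1}\big)=\bigO(n^{-1/4}).
\]
With Lemma \ref{lem-compare}, this completes the proof of Theorem \ref{thm-uniform}.

\section{The boundary of the algebraic-decay region}\label{sec-boundary}

Constants may now depend on $(\chi_0,\tau_0)$ and on a bound for $(X,T)$. We do not rescale by $s$.

\subsection{Lenses and bounds}
Let $V_0:=\Re\varphi(\cdot;\chi_0,\tau_0)$. All its critical points are real. So its zero set in $\mathbb C^+$ consists of disjoint analytic curves. A zero of $\varphi'$ of multiplicity $j$ emits $j$ of them, and one curve tends to infinity if $\tau_0>0$.

By the maximum principle, every bounded component of $\{V_0\ne0\}$ in $\mathbb C^+$ contains $i$. Counting ends, there is exactly one bounded curve $\Gamma$. It encloses $i$, and $V_0>0$ inside it. The sign of $V_0$ near the real axis shows that its ends are the two rightmost ones. Thus $\Gamma$ runs from $\lambda^{(1)}$ to $\lambda^{(2)}$, which may coincide.

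Define the lenses and ${\bf F}$ from $V_0$, and put ${\bf Q}:=\Phi{\bf F}e^{n\varphi\sigma_3}$ with $\varphi=\varphi(\cdot;\chi,\tau)$. Let $\zeta:=q(\lambda-\lambda_*)$. Locally uniformly in $\zeta$,
\[
n\varphi(\lambda)-n\varphi(\lambda_*)\to i\omega(\zeta).
\]
The sides issuing from $\lambda_*$ bisect the sectors in which $\Im\zeta^k$ has constant sign. So ${\bf F}{\bf F}_2^{-1}\to{\bf F}_*$ in the $\zeta$-plane, where ${\bf F}_2$ is $c_1^{\sigma_3}$ in $D$ and $\I$ elsewhere in $\mathbb C^+$.

We have $n(\Re\varphi-V_0)=-\Im(X\zeta+T\zeta^2)$. On the sides from $\lambda_*$, $n|V_0|\gtrsim|\zeta|^k$. On $\mathcal L_{\rm AN}$ there are also sides from $\lambda^{(2)}$. On these, $n|V_0|\gtrsim n|\lambda-\lambda^{(2)}|^2$, while $n(\Re\varphi-V_0)=\bigO(n^{1/3}|\lambda-\lambda^{(2)}|)$. Hence
\[
n|\Re\varphi-V_0|\le C+\tfrac12n|V_0|
\]
on $\Lambda$ and on the disks of radius $\rho$ about its points. So \eqref{shear} holds there with error $\bigO(e^{-n|V_0|})$, and the proof of Lemma \ref{lem-Q} applies. All vertices are real, so ${\bf Q}$ is uniformly bounded.

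\subsection{Passage to the limit}
In $\mathbb C^+$, put
\[
{\bf W}:={\bf Q}{\bf F}_2^{-1}\Big(\frac{\lambda-\lambda^{(1)}}{\lambda-\lambda^{(2)}}\Big)^{-ip\sigma_3},
\]
and extend it by symmetry. The last factor cancels the jump $|c_1|^{-2\sigma_3}=e^{2\pi p\sigma_3}$ on $(\lambda^{(1)},\lambda^{(2)})$ when that interval is nonempty. So ${\bf W}$ is bounded, it jumps only on $\Lambda\cup\Lambda^*$, and
\begin{equation}\label{W-integral}
{\bf W}(\lambda)=\I+\frac1{2\pi i}\int_{\Lambda\cup\Lambda^*}\frac{{\bf W}_+-{\bf W}_-}{\lambda'-\lambda}\,d\lambda',\qquad\|{\bf W}_+-{\bf W}_-\|\lesssim e^{-n|V_0|}.
\end{equation}
The tops, and the sides from $\lambda^{(2)}\ne\lambda_*$, contribute $\bigO(n^{-1/2})=o(1/q)$. This holds both for $\lambda$ near $\lambda_*$ and for the coefficient of $\lambda^{-1}$ at infinity.

Define the diagonal unitary matrix
\[
{\bf D}_n:=e^{-n\varphi(\lambda_*)\sigma_3}\big(q(\lambda^{(2)}-\lambda_*)\big)^{-ip\sigma_3},
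\]
and put $\Phi_n(\zeta):={\bf D}_n^{-1}\Phi(\lambda_*+\zeta/q)$. Since ${\bf Q}$ is bounded, $\Phi_n$ is locally bounded.

Let $n\to\infty$ with the parameters tending to $(X,T)$. By Montel's theorem, a subsequence of $\Phi_n$ converges to an entire matrix $\Phi_*$, and then
\[
{\bf D}_n^{-1}{\bf W}{\bf D}_n\to\Phi_*{\bf F}_*e^{i\omega\sigma_3}(-\zeta)^{-ip\sigma_3}.
\]
The densities in \eqref{W-integral} on the sides from $\lambda_*$ are $\bigO(e^{-c|\zeta|^k})$. By dominated convergence, the limit is $\I$ plus a Cauchy integral over rays, with an analytic and exponentially decaying density. Rotating the rays slightly shows that it has a complete expansion at infinity, uniformly in all directions. So $\Phi_*$ solves Riemann-Hilbert Problem \ref{rhp-model}.

Two solutions have an entire ratio that tends to $\I$, so the solution is unique and the whole sequence converges. Dominated convergence in the coefficient of $\lambda^{-1}$ in \eqref{W-integral} gives
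\[
q\,[{\bf D}_n]_{11}^{-2}\,\psi^{[2n]}(n\chi,n\tau)\to U(X,T).
\]
This is \eqref{boundary}. The convergence is locally uniform, because the parameters were allowed to vary with $n$.

\subsection{The limiting functions}
Passing to the limit in the integrated form of \eqref{lax} gives
\begin{equation}\label{lax-limit}
\partial_X\Phi_*=\bbm-i\zeta&U\\-U^*&i\zeta\ebm\Phi_*.
\end{equation}
By Liouville's theorem, ${\bf A}:=\partial_\zeta\Phi_*\cdot\Phi_*^{-1}$ is a polynomial in $\zeta$ of degree $k-1$. The coefficient of $\zeta^{k-2}$ in $[{\bf A}]_{12}$ is $\pm4U$, so \eqref{lax-limit} shows inductively that $U$ is smooth in $X$.

For $k=3$, inserting the expansion at infinity into \eqref{lax-limit} gives, in the usual way \cite{FIKN},
\[
{\bf A}=\pm4\bbm-i\zeta^2+\frac i2|U|^2&\zeta U+\frac i2U'\\-\zeta U^*+\frac i2U'^*&i\zeta^2-\frac i2|U|^2\ebm-iX\sigma_3.
\]
Its compatibility with \eqref{lax-limit} is \eqref{PII}.

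On $\mathcal L_{\rm AE}$, as $X\to+\infty$, the two triangular jumps can be moved off the real axis to pass through the saddles $\pm i\sqrt X/2$. They are then exponentially close to $\I$. The first term of the Neumann series gives
\[
U\sim-\frac{\mu^*}\pi\int e^{-2i\omega}d\zeta=-\mu^*{\rm Ai}(X).
\]
For $k=4$, the function $q[{\bf D}_n]_{11}^{-2}\psi^{[2n]}$ solves \eqref{nls} exactly in $(X,T)$, by the symmetry used in \eqref{galilei}. So its locally uniform limit $U$ does too.

Finally, suppose $U(\cdot,T)=0$ on an interval containing $X_0$. By \eqref{lax-limit}, on that interval the off-diagonal entries of ${\bf A}$ at $X$ equal those at $X_0$ multiplied by $e^{\mp2i\zeta(X-X_0)}$. They are polynomials in $\zeta$, so they vanish. Thus $\Phi_*$ is a diagonal matrix function times a constant matrix ${\bf C}$. Both the sector where ${\bf F}_*=\I$ and the sector where ${\bf F}_*={\bf T}$ contain an unbounded curve on which $|e^{i\omega}|=1$. The normalization along these curves forces ${\bf C}$ and ${\bf C}{\bf T}$ to be diagonal. This contradicts $\mu\ne0$, and completes the proof of Theorem \ref{thm-boundary}.

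\subsection{Optimality}
Take $(\chi_0,\tau_0)=P^+$, where $q=(9\sqrt3\,n/64)^{1/4}$, and take $T=-1$. For small $|X|$, the cubic $\omega'=4\zeta^3-2\zeta+X$ has three simple real zeros. By Theorem \ref{thm-boundary} we can choose such an $X$ with $U(X,-1)\ne0$.

For large $n$, the function $\varphi'$ at the corresponding point $(\chi_n,\tau_n)$ also has three simple real zeros. So this point lies in A, where $\Psi_n=0$. By \eqref{boundary},
\[
q\,|\psi^{[2n]}(n\chi_n,n\tau_n)-\Psi_n(\chi_n,\tau_n)|\to|U(X,-1)|>0.
\]
This proves Theorem \ref{thm-sharp}.

\end{document}
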